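\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm, amsmath, amsfonts, thm-restate}
\usepackage[ruled]{algorithm}
\usepackage{algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\title{Euclidean Facility Location via Narrow Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In general metrics, bifactor approximations for Uncapacitated Facility Location (UFL) cannot beat the curve $(\gamma, 1+2e^{-\gamma})$ under standard complexity assumptions. Lee and Shin~\cite{ls25} showed that Euclidean spaces of arbitrary dimension admit a $(1.6774,\, 1+2e^{-1.6774}-\eps)$-approximation with $\eps = 3\cdot 10^{-42}$.

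We give a short, self-contained proof of their theorem, with $\eps = 10^{-8}$. The algorithm is one greedy clustering pass followed by independent sampling, and each client is analyzed separately. The only geometric fact used is that among any three points of a unit ball, two are within distance $\sqrt3$.
\end{abstract}

\section{Introduction}

An instance of Uncapacitated Facility Location (UFL) has facilities $\calF$ with opening costs $f_i \ge 0$ and clients $\calC$, all lying in a metric space with distance $d$. We seek a nonempty $S \subseteq \calF$ minimizing $F(S)+C(S)$, where $F(S) = \sum_{i\in S} f_i$ and $C(S) = \sum_{j \in \calC} d(j,S)$. A polynomial-time algorithm is a \emph{$(\lambda_f,\lambda_c)$-approximation} if its expected cost is at most $\lambda_f F(T) + \lambda_c C(T)$ for every solution $T$.

Extending the work of Guha and Khuller~\cite{gk99}, Jain, Mahdian and Saberi~\cite{jms02} showed that $\lambda_c < 1+2e^{-\lambda_f}$ is hard to achieve in general metrics. Byrka and Aardal~\cite{ba10} matched this curve for all $\lambda_f \ge \gamma_0 \approx 1.67736$, and Li~\cite{li13} built on their algorithm to obtain the ratio $1.488$. The optimal ratio of about $1.463$ was reached recently~\cite{oai26,hmm26}.

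In \emph{Euclidean UFL}, the points lie in $(\R^k,\|\cdot\|_2)$ and $k$ is part of the input. Lee and Shin~\cite{ls25} proved that the curve can be beaten in this case. We give a new proof of their main theorem, in which their $\eps = 3\cdot10^{-42}$ becomes $10^{-8}$.

\begin{restatable}{theorem}{bifactor}
\label{thm:main}
Euclidean UFL has a $(1.6774,\, 1+2e^{-1.6774}-\eps)$-approximation algorithm with $\eps = 10^{-8}$.
\end{restatable}

As in~\cite{ls25}, a strict improvement follows for every $\lambda_f \ge 1.6774$. Our proof also works, with a different $\eps>0$, in $\ell_p$ for every fixed $1<p<\infty$. Both extensions are proved at the end of Section~\ref{sec:main}. We do not revisit the other two results of~\cite{ls25}: APX-hardness, and a ratio slightly below Li's, which~\cite{oai26,hmm26} have superseded.

We know of two earlier routes to this separation. The proof in~\cite{ls25} amortizes savings among clients. It uses the LP dual, a packing bound for spherical caps, a four-parameter inequality checked by exhaustive search, a decomposition of the clients by scale, and the algorithm of~\cite{jms02} for instances with large opening cost. More recently, Byrka et al.~\cite{bgh26b} analyzed the iterative rounding of~\cite{bgh26a} in Euclidean spaces, using a supermartingale potential and a geometric inequality certified by positive-semidefinite kernels. Their numbers are much better than ours. They obtain $1.71955$ for $k$-Median and $1.4561$ for UFL, and their rounding combined with greedy augmentation~\cite{myz06} gives Theorem~\ref{thm:main} with $\eps \approx 0.008$.

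Our contribution is the simplicity of the argument. It uses none of these tools, and it relies on no earlier result other than the polynomial-time solvability of linear programs.

\section{High-level Plan}
\label{sec:plan}

Fix $\gamma = 1.6774$, $\lambda = 1+2e^{-\gamma}$ and $\eps = 10^{-8}$. Let $(x,y)$ be an optimal solution of the usual relaxation with a reweighted objective:
\begin{align*}
\text{Minimize} \quad & \gamma \sum_{i \in \calF} f_i y_i + (\lambda-\eps) \sum_{i \in \calF,\, j \in \calC} d(i,j)\, x_{ij} \\
\text{subject to} \quad & \sum_{i \in \calF} x_{ij} = 1 \quad \forall j, \qquad 0 \le x_{ij} \le y_i \le 1 \quad \forall i,j.
\end{align*}
Write $C_j^* = \sum_i d(i,j)\,x_{ij}$. Every solution $T$ gives a feasible point of this LP, so it suffices to find a random set $S$ with
\begin{equation}
\label{eq:goal}
\Pr[i \in S] \le \gamma y_i \quad \forall i \in \calF, \qquad\qquad \E[d(j,S)] \le (\lambda-\eps)\,C_j^* \quad \forall j \in \calC.
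\end{equation}

To split facilities freely, replace each facility $i$ by a half-open interval of length $\gamma y_i$, whose points are copies of $i$ at the location of $i$. Let $\Omega$ be the disjoint union of these intervals. The \emph{mass} $|E|$ of a set $E \subseteq \Omega$ is its total length. All sets below are finite unions of half-open intervals.

For a client $j$, let $\Omega_j$ consist of mass $\gamma x_{ij}$ from each facility $i$. Identify $\Omega_j$ with $[0,\gamma)$ in order of nondecreasing distance from $j$. Let $\Omega_j(s)$ be the prefix $[0,s)$, let $R_j(s)$ be the largest distance from $j$ to a point of this prefix, and let $m_j(t)$ be the mass of $\Omega_j$ within distance $t$ of $j$. Then, for $0 < s \le \gamma$,
\begin{equation}
\label{eq:profile}
t < R_j(s) \iff m_j(t) < s, \qquad\text{and}\qquad C_j^* = \int_0^\infty \Big(1-\frac{m_j(t)}{\gamma}\Big)\,dt.
\end{equation}

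\paragraph{Clustering of~\cite{ba10}.}
In this framework, which goes back to~\cite{sta97,cs03,svi02}, each client proposes its nearest unit of mass $\Omega_j(1)$. A disjoint family of proposals is chosen greedily, one facility is opened in each of these clusters, and the rest is rounded independently. Suppose that each client is at distance $1$ from all its facilities. With probability up to $e^{-\gamma}$, nothing in $\Omega_j$ opens. Then $j$ makes three hops: to a facility it shares with a cluster, to the client who proposed that cluster, and to the facility opened there. This gives the factor $\lambda$.

\paragraph{Narrow Clusters in Euclidean Spaces.}
Like~\cite{ls25}, we save on these three hops. That paper keeps the proposals and chooses carefully among them, whereas we change the proposals. The last two hops only serve to bound a distance between two points of the cluster, so we rank proposals by such internal distances, measured by a \emph{width}. A client has mass $\gamma>1$ to choose from. In Euclidean space this lets it find a proposal of width $1.99$ instead of $2$, and any cluster that blocks this proposal is at least as narrow. This handles clients whose distances are nearly equal. For all other clients, the nearest unit already beats $\lambda$, because $1.6774$ is strictly larger than $\gamma_0$.

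Several ingredients have precedents. An analysis of~\cite{ba10} without the dual is due to~\cite{bgs10}, and working one distance threshold at a time follows~\cite{li13}. Bounds on the pairwise distances among a client's facilities drive the Euclidean results of~\cite{answ19,bgh26b}. A trade-off between equal and spread-out distances also appears in the metric $k$-Median algorithm of~\cite{bgh26b}.

\section{Finding Narrow Bundles via Geometry}
\label{sec:geom}

In this section, we construct the two proposals of a client $j$.

\begin{definition}
A \textbf{bundle} is a set $B \subseteq \Omega$ of mass $1$. Its \textbf{width} is
\[ w(B) = \max_{p \in B}\; \max_{U \subseteq B}\; e^{1-|U|} \int_U d(p,q)\,dq. \]
\end{definition}

For $U=B$, the expression is the average distance from $p$ to $B$. In the analysis, $U$ will be the part of a cluster outside $\Omega_j$, and the factor $e^{1-|U|}$ will account for the part inside. The first proposal is the usual one, and its bound holds in every metric.

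\begin{lemma}
\label{lem:metric}
The bundle $A_j = \Omega_j(1)$ satisfies $w(A_j) \le \int_0^{R_j(1)} \min\{2,\, e^{1-m_j(t)}\}\,dt$.
\end{lemma}
\begin{proof}
Let $p \in A_j$, $U \subseteq A_j$ and $u = |U|$. Since $d(p,q) \le R_j(1) + d(j,q)$,
\[ \int_U d(p,q)\,dq \le \int_0^{R_j(1)} \big( u + |\{q \in U : d(j,q) > t\}| \big)\,dt. \]
The integrand is at most $\min\{2u,\, u+1-m_j(t)\}$. By the inequality $z \le e^{z-1}$, this is at most $e^{u-1}\min\{2,\, e^{1-m_j(t)}\}$.
\end{proof}

The second proposal is the only place where the space matters.

\begin{lemma}
\label{lem:euclid}
In Euclidean space, one can find a bundle $B_j \subseteq \Omega_j(3/2)$ with $w(B_j) \le 1.99\,R_j(3/2)$.
\end{lemma}
\begin{proof}
Let $R = R_j(3/2)$, and call two points of $\Omega_j(3/2)$ \emph{far} if their distance exceeds $\sqrt3 R$. No three points $a,b,c$ are pairwise far, because with $j$ as the origin,
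\[ \|a-b\|^2+\|b-c\|^2+\|c-a\|^2 = 3\big(\|a\|^2+\|b\|^2+\|c\|^2\big) - \|a+b+c\|^2 \le 9R^2. \]
If some point is far from a set of mass $1$, let $B_j$ be that set. No two of its points are far. Otherwise, let $B_j$ contain two thirds of each facility's mass in $\Omega_j(3/2)$. In both cases, each $p \in B_j$ is far from mass at most $2/3$ of $B_j$.

All distances within $B_j$ are at most $2R$. So for $p \in B_j$ and $U \subseteq B_j$ of mass $u$,
\[ \int_U d(p,q)\,dq \le \sqrt3 R\, u + (2-\sqrt3)R\, \min\{u, 2/3\}. \]
Since $ue^{1-u} \le 1$ and $\min\{u,2/3\}\,e^{1-u} \le \frac23 e^{1/3} < 0.94$, we conclude that
\[ w(B_j) \le \big(2 - 0.06\,(2-\sqrt3)\big)R \le 1.99R. \qedhere \]
\end{proof}

\section{Clustering by Width}
\label{sec:cluster}

In this section, we present the algorithm and bound a client's connection cost by the width of either of its proposals.

\begin{algorithm}[ht]
\caption{\textsc{narrow}: Clustering and rounding}
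\label{alg:main}
\begin{algorithmic}[1]
\STATE Scan the bundles $A_j, B_j$ ($j \in \calC$) in order of nondecreasing width. Make a bundle a \emph{cluster} if it is disjoint from all earlier clusters.
\STATE Cut the rest of $\Omega$ into sets of mass at most $1$. These sets and the clusters are the \emph{pieces}.
\STATE Independently for each piece $P$, with probability $|P|$ draw one uniformly random point of $P$.
\RETURN the set $S$ of facilities that have a drawn copy.
\end{algorithmic}
\end{algorithm}

Widths are easy to compute. For fixed $p$ and $|U|$, the best $U$ consists of the points farthest from $p$, and its integral is piecewise linear in $|U|$. Thus the algorithm runs in polynomial time.\footnote{We use real arithmetic for readability. Relative errors of $10^{-11}$ in the widths and in the LP objective are absorbed by the slack in the last line of the proof of Theorem~\ref{thm:main}.}

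The expected number of points drawn from a set $E \subseteq \Omega$ is $|E|$, so $\Pr[i \in S] \le \gamma y_i$. The probability that $E$ is missed by all draws is $\prod_P (1-|E \cap P|) \le e^{-|E|}$. Likewise, for any piece $P$,
\begin{equation}
\label{eq:miss}
\Pr[\text{all pieces other than $P$ miss $E$}] \le e^{-|E \setminus P|}.
\end{equation}

\begin{lemma}
\label{lem:round}
Let $B \in \{A_j,B_j\}$, and suppose all points of $B$ are within distance $r$ of $j$. Then
\[ \E[d(j,S)] \le \int_0^r e^{-m_j(t)}\,dt + \int_r^\infty \big(e^{1-m_j(t)} - e^{1-\gamma}\big)\,dt + e^{-\gamma}\, w(B). \]
\end{lemma}
\begin{proof}
We have $\E[d(j,S)] = \int_0^\infty \Pr[d(j,S)>t]\,dt$. For $t<r$ we use $\Pr[d(j,S)>t] \le e^{-m_j(t)}$, which gives the first term. For $t \ge r$ we split the event $d(j,S)>t$ into two cases.
\begin{enumerate}
\item \emph{Some point of $\Omega_j$ is drawn.} The first drawn point of $\Omega_j = [0,\gamma)$ is then at a position $s \ge m_j(t)$. For $s$ to be first, its piece $P$ must draw it, which has density $1$, and the other pieces must miss $\Omega_j(s)$. By~\eqref{eq:miss} and $|P| \le 1$, the latter has probability at most $e^{1-s}$. So this case has probability at most $\int_{m_j(t)}^\gamma e^{1-s}\,ds = e^{1-m_j(t)} - e^{1-\gamma}$, which gives the second term.

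\item \emph{No point of $\Omega_j$ is drawn.} By the greedy rule, some cluster $K$ with $w(K) \le w(B)$ contains a point $p \in B$ (possibly $K=B$). Let $U = K \setminus \Omega_j$, so that $|\Omega_j \setminus K| = \gamma-1+|U|$. The cluster $K$ always draws a point $q$. In the present case, $q \in U$ and $d(p,q) \ge d(j,q)-r > t-r$, and the other pieces miss $\Omega_j$. By~\eqref{eq:miss} and independence, this has probability at most
\[ e^{-\gamma}\, e^{1-|U|}\, \big|\{q \in U : d(p,q) > t-r\}\big|. \]
The integral over $t \ge r$ is $e^{-\gamma} e^{1-|U|} \int_U d(p,q)\,dq \le e^{-\gamma} w(K) \le e^{-\gamma} w(B)$. \qedhere
\end{enumerate}
\end{proof}

\section{Improved Bifactor Approximation}
\label{sec:main}

In this section, we average the bounds from the two proposals to prove the main theorem.

\bifactor*

\begin{proof}
It remains to prove the second half of~\eqref{eq:goal}. Apply Lemma~\ref{lem:round} to $A_j$ with $r = R_j(1)$ and to $B_j$ with $r = R_j(3/2)$. By Lemmas~\ref{lem:metric} and~\ref{lem:euclid} and by~\eqref{eq:profile}, the bound $\E[d(j,S)] \le \int_0^\infty \psi(m_j(t))\,dt$ holds when $\psi$ is either of
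\[
\psi_A(z) = \begin{cases} e^{-z} + e^{-\gamma}\min\{2, e^{1-z}\}, & z < 1, \\ e^{1-z} - e^{1-\gamma}, & z \ge 1, \end{cases}
\qquad
\psi_B(z) = \begin{cases} e^{-z} + 1.99\,e^{-\gamma}, & z < 3/2, \\ e^{1-z} - e^{1-\gamma}, & z \ge 3/2. \end{cases}
\]
We claim that for $0 \le z \le \gamma$,
\begin{align}
\psi_A(z) &\le (\lambda - 2\cdot10^{-5} z)\,(1-z/\gamma), \label{eq:A} \\
\psi_B(z) &\le (\lambda - 0.0018 + 3z)\,(1-z/\gamma). \label{eq:B}
\end{align}
Each check below bounds a convex function by a concave one on an interval, so only the endpoints matter. We use $e^{-\gamma} = 0.1868591\ldots$, $\lambda = 1.3737183\ldots$ and $\lambda/\gamma = 0.8189569\ldots$.
\begin{enumerate}
\item \emph{The common second branch.} On $[1,\gamma]$ we have $e^{1-z} - e^{1-\gamma} \le 1.25\,(1-z/\gamma)$. Indeed, both sides vanish at $\gamma$, and at $1$ they are $0.492\ldots$ and $0.504\ldots$. The first factors in~\eqref{eq:A} and~\eqref{eq:B} exceed $1.25$.

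\item \emph{The first branch of $\psi_A$.} This expression is convex on $[0,\, 1-\ln2]$ and on $[1-\ln2,\, 1]$. Its values at the three endpoints are
\[ \lambda, \qquad \lambda - (1-2/e) < \lambda - 0.86\,(1-\ln2), \qquad \lambda - (1-e^{-1}+e^{-\gamma}) = \lambda - 0.8189797\ldots. \]
So it is at most $\lambda - 0.818979\,z \le \lambda(1-z/\gamma) - 2\cdot10^{-5}z$, which implies~\eqref{eq:A}.

\item \emph{The first branch of $\psi_B$.} At $z=0$ it equals $\lambda - 0.01\,e^{-\gamma} < \lambda - 0.0018$. At $z=3/2$ it is below $0.6$, while the right side of~\eqref{eq:B} is above $0.62$.
\end{enumerate}
Now give weight $\theta = 6\cdot10^{-6}$ to~\eqref{eq:B} and weight $1-\theta$ to~\eqref{eq:A}. In the first factor, the coefficient of $z$ becomes $3\theta - 2\cdot10^{-5}(1-\theta) < 0$. Hence, by~\eqref{eq:profile},
\[ \E[d(j,S)] \le (\lambda - 0.0018\,\theta) \int_0^\infty \Big(1-\frac{m_j(t)}{\gamma}\Big)\,dt = (\lambda - 1.08\cdot10^{-8})\,C_j^* \le (\lambda-\eps)\,C_j^*. \qedhere \]
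\end{proof}

\paragraph{Larger Opening Factors.}
The rounding achieves~\eqref{eq:goal} for every feasible $(x,y)$. To reach $\lambda_f = \gamma+\tau$ with $\tau \ge 0$, we use a random form of augmentation (cf.~\cite{myz06,hmm26}). Form $S'$ by adding each facility $i$ to $S$ independently with probability $1-e^{-\tau y_i} \le \tau y_i$. The probability that no added facility is within distance $t$ of $j$ is at most $e^{-\tau m_j(t)/\gamma}$, which by convexity is at most $e^{-\tau} + (1-e^{-\tau})(1-m_j(t)/\gamma)$. Multiplying by $\Pr[d(j,S)>t]$ and integrating,
\[ \E[d(j,S')] \le e^{-\tau}\,\E[d(j,S)] + (1-e^{-\tau})\,C_j^* \le \big(1+2e^{-\lambda_f} - \eps e^{-\tau}\big)\,C_j^*. \]
With the LP objective weighted accordingly, this is a $(\lambda_f,\, 1+2e^{-\lambda_f} - \eps e^{-\tau})$-approximation.

\paragraph{Other Norms.}
Suppose that for some $\rho<2$, among any three points in a ball of radius $R$, two are within distance $\rho R$. With $\rho$ in place of $\sqrt3$, Lemma~\ref{lem:euclid} gives width at most $(2-\eta)R$, where $\eta = \min\{0.01,\, 0.06\,(2-\rho)\}$. The same checks prove~\eqref{eq:B} with $2-\eta$ in place of $1.99$ and $0.18\,\eta$ in place of $0.0018$. So Theorem~\ref{thm:main} holds with $\eps = 10^{-6}\eta$.

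Every uniformly convex space, such as $\ell_p$ with $1<p<\infty$, has this property. Uniform convexity gives a $\rho \in [1,2)$ such that $\|a-b\| > \rho$ implies $\|a+b\| \le 1/2$ for $a,b$ in the unit ball. If $b$ and $c$ are both farther than $\rho$ from $a$, then $\|b-c\| \le \|a+b\| + \|a+c\| \le 1 \le \rho$.

\section{Conclusion}

Once clusters are ranked by their internal distances, a three-point inequality suffices to separate Euclidean from general metrics. Our $\eps$ is small mainly because~\eqref{eq:A} is nearly tight just below $z=1$, where $1.6774$ barely exceeds $\gamma_0$. For the same reason, this argument does not reach $\lambda_f \le \gamma_0$, a range that~\cite{bgh26b} covers for Euclidean spaces. It would be interesting to know whether the three-point property alone allows one to beat $(\lambda_f,\, 1+2e^{-\lambda_f})$ for every $\lambda_f \ge 1$.

\end{document}
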